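\documentclass[reprint,amsmath,amssymb,prl]{revtex4-2}
\usepackage{braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Planar fault-tolerant interconnects with a constant number of Bell pairs per logical gate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Surface-code modules joined by a photonic seam tolerate Bell-pair errors near 10\%, but spend of order $L^2$ Bell pairs on each logical gate at code distance $L$.
We prove that a constant number suffices, with the same scaling of space and time.
Using noisy gates of bounded range on a planar array of $O(L^2)$ atoms, our protocol delivers a logical Bell pair with error $e^{-\Omega(L)}$ every $O(L)$ code cycles.
It consumes $k/R+O(L)$ physical pairs for $k$ logical pairs, where $R$ is any rate below the distillable entanglement of the link, provided the local noise is below a threshold independent of $L$.
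Any Bell-pair infidelity below 50\% is allowed.
The rate, the order of the start-up cost and the tolerated infidelity are all optimal, and constant-rate distillation inside full-size patches needs $\Omega(L^3)$ atoms.
The results are asymptotic, and the constants are large.
\end{abstract}

\maketitle

An error-corrected quantum computer may need more qubits than one apparatus can hold.
Atom arrays already operate on logical qubits \cite{bluvstein}, and photonic links offer a way to combine many such processors \cite{monroe}.
Remote Bell pairs are slow to make, however, so the number spent on each logical gate can set the clock speed of the whole machine.

Sinclair \emph{et al.}\ \cite{sinclair}, building on Refs.~\cite{fowler,ramette}, showed that surface codes in two atom arrays can be joined along a seam when Bell-pair and local errors are below about 10\% and 1\%.
A logical gate then takes $O(L^2)$ atoms, $L$ code cycles and $2L^2$ Bell pairs.
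Later seams lower the prefactor \cite{haug,dpairs}, most recently to $L^2/2$ \cite{hirai}, or accept noisier pairs \cite{mishima}.
Entanglement boosting \cite{sunami} gives large practical savings, but projects the pairs onto a surface code and so remains quadratic in the distance.

A constant cost per gate is known at the price of other resources.
Distillation between error-corrected qubits has constant rate \cite{pattison,gu}, works up to infidelity $1/2$ \cite{pattison}, and can approach the ideal rates as local noise decreases \cite{christandl}.
It requires a buffer of logical qubits that grows with the target precision.
High-rate low-density parity-check (LDPC) codes avoid this buffer \cite{bonilla,xu}, but use gates whose range grows with the code.
For atoms, this means growing transport times and therefore growing errors per cycle.

In this paper, we obtain the optimal Bell-pair cost while keeping the $O(L^2)$ atoms, $O(L)$ cycles and bounded gate range of the seam.
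The area of one large patch holds $L$ patches of distance $\sqrt L$.
We use such an array to purify and store $\Theta(L)$ Bell pairs.
We then withdraw them one at a time through a \emph{funnel}, a circuit in which the patches become fewer as they become larger.
A small patch fails far more often than the target error allows, but at every stage so many must fail together that their distances add up to $\Omega(L)$.

\section{Entanglement requirements for a planar interconnect}

Each of two modules, $A$ and $B$, is a square lattice with a constant number of atoms per site and gates of bounded range.
Every preparation, gate, measurement and idle step fails independently with probability at most $p$, causing a Pauli error or a flipped outcome.
Ports along one edge supply independent copies of a two-qubit state $\rho$ on request.
Classical processing and communication are free, and Pauli corrections are tracked in software.
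As in a memory experiment, the logical error of a delivered pair is assessed after one noiseless round of checks on its two patches.

Let $E_D(\rho)$ be the distillable entanglement under noiseless local operations and two-way classical communication (LOCC) \cite{bdsw}.
It is positive for every entangled two-qubit state \cite{horodecki}.

\begin{theorem}\label{main}
Let $\rho$ be entangled and $0<R<E_D(\rho)$.
There are $p_0,c>0$ such that, for $p<p_0$, all large $L$ and every $k$, the modules can deliver $k$ logical Bell pairs in distance-$L$ surface codes with
\begin{enumerate}
\item at most $k/R+O(L)$ copies of $\rho$;
\item $O(L^2)$ working atoms per module, and $O(L)$ code cycles per pair, including the first;
\item logical error at most $e^{-cL}$ per pair.
\end{enumerate}
The schedule is fixed and never restarts. All constants depend only on $\rho$ and $R$.
\end{theorem}

Each logical pair yields one remote CNOT by local gate teleportation.
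Consider the Werner state $\rho_\epsilon$, which is the Bell state $\Phi$ with each of the three Pauli errors applied with probability $\epsilon/3$.
It is entangled exactly when $\epsilon<1/2$, so the theorem covers every infidelity at which an interconnect can work.
Hashing gives \cite{bdsw}
\begin{equation}
E_D(\rho_\epsilon)\ge 1-h(\epsilon)-\epsilon\log_2 3,
\end{equation}
with $h$ the binary entropy.
For sufficiently low local noise, the long-run cost is thus at most $2.7$ pairs per logical gate at $\epsilon=10\%$ and $1.11$ at $\epsilon=1\%$, independent of $L$.

Neither term of the cost can be improved.
A protocol with error $\delta$ per pair and $k\delta\to0$ is a distillation protocol, so its asymptotic rate is at most $E_D$ by definition.
The start-up term is forced by the following bound, proved in the supplement.

\begin{theorem}\label{lower}
Let $0<\epsilon<1/2$.
Suppose a noiseless LOCC protocol starts with $M$ qubits in $A$, arbitrarily entangled with $B$, and requests $\bar n$ copies of $\rho_\epsilon$ on average.
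If it delivers $M+1$ pairs, each of infidelity at most $\delta$, then
\begin{equation}
(M+1)\,\delta\ \ge\ \tfrac14\,\epsilon^{2\bar n}.
\label{eq:lower}
\end{equation}
\end{theorem}

With $M=0$ and $\delta=e^{-cL}$, even the first logical pair needs $\Omega(L)$ physical pairs.

\section{Module design for a constant Bell-pair cost}

We take $L=D^2$ with $D=4^J$.
Other distances are handled by rounding $L$ down and enlarging the output patch by a factor below 16.
We use three standard facts.
\begin{itemize}
\item For $0<x<1/2$, $0<r<1-2h(x)$ and all large $n$, there is a Calderbank--Shor--Steane (CSS) code $[[n,\lceil rn\rceil]]$ of distance greater than $xn$ \cite{cs}.
\item Any CNOT circuit on $n$ qubits can be implemented on a line in depth at most $5n$ \cite{kutin}.
\item Any permutation of an $s\times s$ grid takes at most $3s$ layers of neighboring SWAPs \cite{acg}.
\end{itemize}
A CSS code has an \emph{unencoder}, a CNOT circuit that maps a code state to its message qubits and to check qubits in $\ket0$ or $\ket+$.
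Measuring the check qubits in these bases gives the syndrome.

Choose $R'\in(R,E_D)$ and $\gamma\in(0,1)$ with $(1-\gamma)^2R'>R$.
Then choose $\tau\in(0,1/4)$ with $2h(2\tau)<\gamma$, and set
\begin{equation}
\beta=\min\{\tau^2/10,\ 1/1024\}.
\label{eq:beta}
\end{equation}
Let $\mathcal C$ be a $[[D,K]]$ CSS code with $K=\lceil(1-\gamma)D\rceil$ and distance greater than $2\tau D$, and let $U$ be its unencoder.

\subsection{Patches of unequal size}

Apart from a first purification step, every qubit below is a surface-code patch.
A bare atom is a patch of distance one, and patches of distance $w$ occupy cells of side $2w$.
The \emph{patch operations} are preparation and measurement in the $X$ or $Z$ basis, idling, moving by one cell, CNOT or SWAP between neighbors of equal size, and growth by a factor of at most 16.
The \emph{weight} of an operation is the smallest distance $w$ that its patches have during it.
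The operation takes $\Theta(w)$ cycles.

\begin{lemma}\label{patch}
Consider a fixed circuit of $\mathrm{poly}(L)$ patch operations of weight $O(L)$, with $O(L)$ operations of each weight $w<\sqrt L$.
For every $\beta>0$ there are $p_1,c_1>0$ such that the following holds for $p<p_1$ and large $L$.
After decoding, the noisy circuit acts as the ideal logical circuit with Pauli faults or flipped outcomes at some operations.
The total weight of these operations exceeds $\beta L$ with probability at most $e^{-c_1L}$.
\end{lemma}

All three lemmas of this section are proved in the supplement.
Lemma~\ref{patch} reduces our task to designing a logical circuit that survives every fault pattern of total weight $\beta L$.

\subsection{Patch array}

The protocol works in batches.
It begins by running a fixed LOCC protocol on bare atoms at the ports.
By the definition of $E_D$, there is a finite protocol that maps $n_0$ copies of $\rho$ to $m_0\ge R'n_0$ pairs with joint fidelity at least $1-\beta/8$.
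Its size is independent of $L$, so for small $p$ the noisy version has fidelity at least $1-\beta/4$.
A random bilateral Pauli operation, applied in software, makes the output Bell diagonal.
Each run is then perfect with probability at least $1-\beta/4$, independently of other runs, and otherwise carries a Pauli error.

The output atoms are immediately grown through distances $1,4,\dots,D$, in $m_0$ separate layers, and shifted into a $D\times D$ array of cells.
Each row has its own port, and surplus pairs are discarded.
A row takes in $D$ patches at $O(D)$ cycles each, so loading takes $O(L)$ cycles.

Both modules then apply $U$ down each column and measure the check qubits.
Since $U\otimes U$ preserves $\Phi^{\otimes D}$, the difference of their outcomes is the syndrome of the column's error \cite{bdsw}, and $B$ corrects accordingly.
A fault-free column with at most $\tau D$ wrong pairs yields $K$ perfect pairs.
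This leaves $K$ rows of $D$ pairs, with errors only in the columns that failed.

The rows will be protected by $\mathcal C$ until they are used up.
Dense storage in an outer code over small surface codes is familiar from hierarchical and yoked memories \cite{hier,yoked}.
What we need in addition is a way out of this memory that keeps the error at $e^{-\Omega(L)}$ and takes only $O(L)$ cycles.

\subsection{Funnel}

Fix a power of four $m\ge2^{18}$ for which there is an $[[m,m/4]]$ CSS code $\mathcal B$ of distance greater than $m/16$.
This is possible because $1-2h(1/16)>1/4$.
The funnel has stages $j=J,\dots,1$.
Stage $j$ receives $n=4^j$ \emph{bundles} of $m$ patches, all of distance $L/n$, and does the following.
\begin{enumerate}
\item It redistributes the patches into $n$ \emph{blocks} of size $m$, sending one patch along each edge of an $m$-regular bipartite expander from bundles to blocks.
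\item It unencodes each block with $\mathcal B$, measures the check qubits and corrects the $m/4$ message qubits.
\item It joins the messages of every four blocks into one bundle and grows each patch by a factor of four.
\end{enumerate}
One bundle of distance-$L$ patches remains, and its first patch is the output.
Reversing the permutations and CNOTs, with the other $m-1$ final qubits set to $\ket0$, defines a CSS code $\mathcal F$ that encodes one qubit into $mD$ qubits.

\begin{lemma}\label{funnel}
The funnel uses $O(L^2)$ atoms and $O(L)$ cycles.
It returns the qubit encoded in $\mathcal F$ without error if at most $D/64$ input qubits carry errors and its faults have total weight at most $L/1024$.
\end{lemma}

Cascades of error-reduction stages are due to Spielman \cite{spielman} and were made quantum in Ref.~\cite{wills}.
The expander shuffle is that of Alon, Edmonds and Luby \cite{ael,bgg}.
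Increasing the code distance between rounds is standard in magic-state distillation \cite{rhg}.
Here the number of patches times their distance is held fixed, so that every stage tolerates the same fault weight.

\subsection{Withdrawal of a pair}

To feed the funnel, each module prepares the state
\begin{equation}
\ket\psi\propto\sum_{x\in\{0,1\}^K}\ket{x}_{\mathcal C}\,\ket{x_2\cdots x_K0}_{\mathcal C}\,\ket{x_1}_{\mathcal F}
\label{eq:psi}
\end{equation}
in three registers of distance-$D$ patches.
This is a CSS state, meaning a uniform superposition over a binary linear space, on $(m+2)D$ qubits.
We prepare it by a variant of ancilla distillation \cite{lai} in which one quantum code treats both error types at once.

\begin{lemma}\label{ancilla}
Let $\ket\psi$ be a CSS state on $n=O(D)$ qubits and let $f\le\tau D$.
There is a circuit of depth $O(D)$ on a $D\times n$ grid that, with at most $f$ faults, outputs $\ket\psi$ with Pauli errors on at most $2f$ qubits.
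\end{lemma}

Each module now performs a qubit-by-qubit Bell measurement between a stored row and the first register of $\ket\psi$, as in Knill's error correction \cite{knill}.
Applying $U$ to both measured registers only relabels the outcomes, so we may analyze the measurement in the unencoded basis.
On the message qubits it is teleportation.
The first message qubit goes into $\mathcal F$, and the others go into the second register, which replaces the row.
On the check qubits it reveals the syndrome of the row.

Without errors, the syndromes in $A$ and $B$ agree.
At the first withdrawal this holds because the two rows are in the state $\Phi^{\otimes D}$, whose message qubits form $K$ Bell pairs.
At later withdrawals both syndromes vanish.

An error on either measured register flips outcomes only at its own position.
Read the flips in the two modules as Pauli operators $e_A$ and $e_B$ on $D$ qubits.
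The syndromes then differ by the syndrome of $e_Ae_B$, and the teleportation corrections are wrong by the message parts of $e_A$ and $e_B$.
On Bell pairs only the product of these parts matters.
If $e_Ae_B$ has weight at most $\tau D$, its syndrome determines that product, and $B$ removes it.
Errors on the emptied message slots are irrelevant.

Each module then sends the third register through its funnel.
Every row supports $K$ withdrawals, so a batch yields $K^2$ logical pairs.

\subsection{Error and resource budget}

We now prove Theorem~\ref{main}.
Call a batch \emph{good} if the first purification step supplies at most $\beta L$ wrong pairs, and the faulty patch operations in both modules have total weight at most $\beta L$.
A good batch has at most $\beta L$ faults, and at most $f=\beta D$ of them have weight $D$ or more.
We show that all its outputs are correct.

A fault during loading damages at most two pairs, so at most $3\beta L$ pairs are wrong before the column step.
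At most $3f/\tau$ columns contain more than $\tau D$ of them, and at most $f$ columns suffer a fault.
Each row therefore starts with errors in at most $4f/\tau$ positions, counting both modules.
A row created by a successful withdrawal inherits only the errors of its two ancillas.
By Lemma~\ref{ancilla} these occupy at most $4f\le4f/\tau$ positions.

At the next withdrawal, the two new ancillas add at most $4f$ positions.
Faults in waiting, routing and Bell measurement add at most $2f$, since these operations do not spread errors between positions.
By Eq.~(\ref{eq:beta}),
\begin{equation}
\mathrm{wt}(e_Ae_B)\le \frac{4f}{\tau}+6f\le\frac{10\beta D}{\tau}\le\tau D .
\end{equation}
By induction, every withdrawal succeeds.
Each funnel receives at most $2f+2f<D/64$ erroneous qubits, so Lemma~\ref{funnel} applies.
Later operations have weight at least $L>\beta L$ and are not faulty.

It remains to bound the probability that a batch is not good.
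The first step is run $b=D\lceil D/m_0\rceil$ times, with $L/m_0\le b\le2L/m_0$ for large $L$.
More than $\beta L$ wrong pairs would require more than $\beta b/2$ imperfect runs.
By Hoeffding's inequality this has probability at most $e^{-\beta^2L/(8m_0)}$.

For a given output, we apply Lemma~\ref{patch} to the operations of its batch completed by the time of delivery, so no future syndrome is needed.
There are $\mathrm{poly}(L)$ of them.
The only ones of weight below $D$ are the initial growth steps, at most $2L$ of each weight.
The logical error is therefore at most
\begin{equation}
e^{-\beta^2L/(8m_0)}+e^{-c_1L}\le e^{-cL}.
\end{equation}
Appending the operations of a teleported CNOT gives the same bound for the gate.
Note that $\beta$ was fixed before $m_0$, and $p_0$ is chosen last.

The rows and ancillas fit in a square of $O(D)$ cells per side, which holds $O(L^2)$ atoms.
The column step, each ancilla preparation and each rearrangement take $O(D)$ layers of $O(D)$ cycles.
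Together with Lemma~\ref{funnel}, this gives the claimed space and time.
A batch consumes $n_0b=O(L)$ copies of $\rho$, and
\begin{equation}
\frac{n_0b}{K^2}\le\frac{1+m_0/D}{(1-\gamma)^2R'}\le\frac1R
\end{equation}
for large $L$.
Running $\lceil k/K^2\rceil$ batches costs at most $k/R+O(L)$ copies, which completes the proof.

\subsection{Comparison of link and qubit costs}

Table~\ref{compare} compares the approaches.
Its fourth row follows from Theorem~\ref{lower}.
Suppose a protocol spends at most $r\ge1$ pairs per output in the long run, and never holds more than $M$ qubits in $A$, counting undelivered outputs.
Some group of $M+1$ consecutive outputs then has expected cost at most $2r(M+1)$.
For $\delta=e^{-cL}$, Eq.~(\ref{eq:lower}) gives
\begin{equation}
cL\le\ln[4(M+1)]+4r(M+1)\ln(1/\epsilon),
\end{equation}
so $M+1=\Omega(L/r)$.
If each of these qubits has a patch of distance $\Omega(L)$, the protocol needs $\Omega(L^3/r)$ atoms.
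At constant rate, our design saves at least a factor of order $L$ over every protocol of this kind.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Approach & Pairs & Atoms & Gate range\\
\hline
Seam \cite{sinclair} & $2L^2$ & $O(L^2)$ & bounded\\
Improved seam \cite{hirai} & $L^2/2$ & $O(L^2)$ & bounded\\
Boosting \cite{sunami} & $O(L^2)$ & $O(L^2)$ & bounded\\
Full-size distillation \cite{pattison} & $O(1)$ & $\Omega(L^3)$ & any\\
LDPC codes \cite{bonilla} & $O(1)$ & set by code & growing\\
This work & $\to1/E_D$ & $O(L^2)$ & bounded\\
\hline
\end{tabular}
\caption{Long-run physical pairs per logical pair, and atoms per module, at logical error $e^{-\Theta(L)}$ and fixed noise.}
\label{compare}
\end{table}

The demand on link speed falls accordingly.
Lemma~\ref{patch} allows patches of distance $D$ to wait for $\mathrm{poly}(L)$ cycles.
A second array can thus be loaded slowly, in bursts of $n_0$ pairs, while the first is being emptied.
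One logical gate every $\Theta(L)$ cycles then needs $O(1/L)$ pairs per cycle on average, compared with $2L$ for the seam of Ref.~\cite{sinclair}.
If the link yields a pair every $\tau_{\rm Bell}$ on average, the link-limited gate time drops from $2L^2\tau_{\rm Bell}$ to $\tau_{\rm Bell}/R$.

\section{Conclusion}

The quadratic Bell-pair cost of a seam is not forced by planar geometry, by an $O(L^2)$ footprint or by an $O(L)$ gate time.
Under all three constraints, a noisy link can be used at any rate below its distillable entanglement, after a start-up cost of optimal order.

The improvement is asymptotic.
The design costs large constant factors in atoms and time, and we claim no advantage at distances such as $L=20$.
We prove that $p_0$ is positive, but not that it approaches the 1\% found numerically for the seam.
We also have not shown that the classical decoding can be made efficient.
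Smaller funnels with practical decoders are the natural next step.

\section*{Supplemental Materials}

\subsection{Patch Operations}

We use the planar code with qubits on edges, $X$ checks on vertices and $Z$ checks on faces.
A cycle consists of a bounded-range CNOT circuit of constant depth, possibly involving fresh atoms, followed by one measurement of all checks.
The circuit may do nothing, translate a patch by one site, or apply a transversal CNOT between equal patches lying on the same sites.
A CNOT between neighboring cells slides one patch over the other on spare atoms and then slides it back.
A SWAP operation consists of three such CNOTs.

The circuit may also enlarge a patch by the moves of Ref.~\cite{dennis}.
Let $e_1,\dots,e_\ell$ be the dangling edges on one side.
Add edges $e_i'$ in $\ket+$ that extend them, and edges $u_1,\dots,u_{\ell-1}$ in $\ket0$ that join the new vertices.
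Apply CNOTs from $e_i'$ to $e_i$, $u_{i-1}$ and $u_i$, where these exist.
Then $X_{e_i'}$ becomes a new vertex check and $Z_{u_i}$ becomes a new boundary face check.
The old boundary check times $Z_{u_i}$ becomes the check of the face just closed.
Logical operators map to logical operators.
This adds a column, and the dual circuit adds a row.

A patch is prepared in logical $\ket0$ by setting every atom to $\ket0$ and measuring the checks.
The random $X$-check outcomes are absorbed into the software frame by any $Z$ operator with that syndrome.
A patch is measured in the $Z$ basis atom by atom, and the $Z$ checks computed from the results count as its last check outcomes.
The $X$ basis is treated dually.

Whenever a patch of distance $\ell$ passes from one operation to the next, the first ends and the second begins with $\ell$ idle cycles.
We call these cycles \emph{padding}, and pad the inputs and outputs of the circuit in the same way.
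An operation of weight $w$ lasts $\Theta(w)$ cycles and has $O(w^3)$ fault locations.

\subsection{Error Model for Patches of Unequal Size}

We prove Lemma~\ref{patch} by adapting the cluster counting of Ref.~\cite{cluster}.

\emph{Detectors and clusters.}
Pulled back through the CNOTs of its cycle, each check is a product of $O(1)$ nearby checks of the previous cycle and stabilizers of fresh atoms.
The corresponding parity of outcomes is a \emph{detector}.
Every check outcome has one, except for the random outcomes at preparation.
A fault flips only nearby detectors, in its own cycle and the next.
Call two locations adjacent if faults at both can flip a common detector.
This graph has degree at most a constant $\Delta$.

Let $F$ be the actual faults.
The decoder finds a fault pattern $F'$ on the fewest locations that reproduces the detectors, and undoes it in software.
The result is a run with faults $FF'$.
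Call the connected components of their support \emph{clusters}.
Each cluster $\Gamma$ flips no detector.
At least half of its locations belong to $F$, since otherwise replacing $F'$ by $F$ on $\Gamma$ would give a smaller explanation.

A cluster may flip random outcomes at a preparation, say of $\ket0$.
In that case we add to it $Z$ operators on the freshly prepared atoms that flip the same outcomes.
This is possible because every $X$-check syndrome occurs in the planar code, and it leaves the physical state unchanged.
The additions are not counted in $|\Gamma|$.
By induction over cycles, each cluster now flips no check outcome at all.

Adjacent locations are $O(1)$ apart in space and time, errors spread at bounded speed, and detectors in padding involve only one patch.
Hence there is a constant $\kappa>0$ with two properties.
First, all locations at graph distance less than $\kappa w$ from an operation of weight $w$ lie in that operation or in the nearer half of the adjoining padding.
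Second, a cluster of fewer than $\kappa w$ locations lasts fewer than $w/2$ cycles, and one cycle later its error, apart from the additions, has diameter below $w/2$.
Call a cluster \emph{small} if it meets an operation of weight $w$ with $|\Gamma|<\kappa w$, and \emph{large} otherwise.

\emph{Small clusters have no effect.}
All patches reached by such a cluster have distance at least $w$.
In the cycle after its last fault, it flips no check outcome, so its error commutes with all checks.
Without additions, this error is too narrow to join opposite boundaries, and is therefore a stabilizer on each patch.
If the patch is measured first, the same argument shows that the logical outcome is unchanged.

If there are additions, the cluster lies in a newly prepared idle patch, say in logical $\ket0$.
The $X$ part of its error is a stabilizer as before.
The $Z$ part commutes with all checks and so fixes logical $\ket0$.

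Finally, a small cluster may reach the last recorded cycle of a patch that is neither measured nor delivered.
It then lies in the final padding of that patch and affects no result.
Delivered patches have a last noiseless cycle and need no such exception.
All small clusters can thus be deleted.

\emph{Large clusters cause logical faults.}
Call an operation faulty if a large cluster meets it.
Any other operation measures its checks without faults and sees no flipped outcome.
Its incoming errors are therefore logical Pauli operators, and it transforms them as the ideal operation does.
The errors on delivered patches are logical Pauli operators as well.
Assign these operators to the corresponding wires of the logical circuit, and the identity to all other wires.
The assignment can disagree with ideal propagation only at faulty operations.
Each disagreement is a logical Pauli fault or a flipped logical outcome there.

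Let $S$ be the total size of the large clusters, and $W$ the total weight of the faulty operations.
A large cluster that meets an operation of weight $w$ is connected and has at least $\kappa w$ locations.
At least $\kappa w$ of them are thus at graph distance less than $\kappa w$ from the operation.
They lie in it or in the at most four operations that share a wire with it.
Each location is counted at most five times, so
\begin{equation}
W\le5S/\kappa .
\end{equation}

\emph{Counting.}
A given set $\Gamma$ has at least half of its locations in $F$ with probability at most $(2\sqrt p)^{|\Gamma|}$, independently for disjoint sets.
Summing over families of disjoint large connected sets gives
\begin{equation}
\mathbb E\,e^{S}\le\prod_{\Gamma\ \mathrm{large}}\Big[1+(2e\sqrt p)^{|\Gamma|}\Big].
\end{equation}
At most $(e\Delta)^s$ connected sets of size $s$ contain a given location.
If the location belongs to an operation of weight $w$, a large set has $s\ge\max(1,\kappa w)$.
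Put $q=2e^2\Delta\sqrt p$ and assume $q\le1/2$.
This location then contributes at most $2q^{\max(1,\kappa w)}\le4q\,2^{-\kappa w}$ to $\ln\mathbb E\,e^S$.
By the hypotheses of the lemma,
\begin{align}
\ln\mathbb E\,e^S&\le q\,O(L)\sum_{w\ge1}w^32^{-\kappa w}+q\,\mathrm{poly}(L)\,2^{-\kappa\sqrt L}\nonumber\\
&\le CqL
\end{align}
for a constant $C$.
Choose $p_1$ so that $q\le1/2$ and $Cq\le\kappa\beta/10$.
Markov's inequality gives
\begin{equation}
\Pr[W>\beta L]\le e^{CqL-\kappa\beta L/5}\le e^{-\kappa\beta L/10},
\end{equation}
which proves Lemma~\ref{patch}.

\subsection{Error Reduction in the Funnel}

For every $n$ there is an $m$-regular bipartite multigraph on $n+n$ vertices whose biadjacency matrix has second singular value at most $2\sqrt{m-1}$ \cite{mss}.
We use these graphs as the expanders.
We claim that when there are $n$ bundles, at most $n/64$ of them contain errors.
This holds at the input, where $n=D$.

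Suppose that $s\le n/64$ bundles contain errors, and let $x_v$ be the number of patches that block $v$ receives from them.
The singular-value bound gives
\begin{equation}
\sum_v\Big(x_v-\frac{ms}{n}\Big)^2\le4ms\le\frac{mn}{16}.
\end{equation}
Since $ms/n\le m/64$, a block with $x_v>m/32$ contributes more than $(m/64)^2$.
There are at most $256n/m\le n/512$ such blocks.

Every operation in this stage has weight $L/n$, so at most $n/1024$ are faulty.
Each touches the qubits of at most two blocks, and no operation spreads errors between blocks.
Faults thus spoil at most $n/512$ further blocks.
Every other block has at most $m/32$ errors and is corrected exactly.
At most $n/256$ of the $n/4$ outgoing bundles contain errors, which proves the claim.
When one bundle remains, the claim says that it has no error.

In stage $j$ we keep the patches in a square of $\sqrt m\,2^j$ cells per side.
The shuffle takes $O(2^j)$ layers, and the unencoders take $O(1)$.
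Another $O(2^j)$ layers gather the surviving patches into a square and spread them to four times their spacing, first along rows and then along columns, so that they can grow.
The side of a cell and the duration of a layer are both $O(L/4^j)$.
The stage therefore has side length and duration $O(L/2^j)$.
Summing over $j$ completes the proof of Lemma~\ref{funnel}.

\subsection{Ancilla Preparation}

Write $\ket\psi\propto\sum_{u\in V}\ket u$ with $V\subseteq\mathbb F_2^n$ linear.
Prepare one copy in each of the $D$ rows, using a CNOT circuit of depth $O(n)$ on qubits in $\ket0$ and $\ket+$.
Apply $U$ down every column.
Measure the check rows in their respective bases, and output the first message row.

The column circuits multiply a $D\times n$ binary matrix on the left by an invertible matrix $G$.
This permutes the matrices whose rows all lie in $V$, so it preserves $\ket\psi^{\otimes D}$.
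Without errors, a row measured in the $Z$ basis gives an element of $V$, and a row measured in the $X$ basis gives an element of $V^\perp$.
Let $H$ consist of the rows of $G$ that belong to $Z$ checks, and let $g$ be the row that belongs to the output.
The distance of $\mathcal C$ implies
\begin{equation}
Hv=0,\quad\mathrm{wt}(v)\le2\tau D\quad\Longrightarrow\quad gv=0 .
\label{eq:dist}
\end{equation}

Faults in the row circuits leave an $X$-error matrix $E$ with at most $f$ nonzero rows.
Later faults affect only a set $I$ of at most $f$ columns.
Let $\mathbb F_2^I$ denote the vectors supported on $I$.
The matrix $Y$ of $Z$ outcomes then satisfies $Y\equiv HE$, row by row, modulo $V+\mathbb F_2^I$.
The $X$ error on the output is $gE$ modulo $\mathbb F_2^I$.
The same statements hold for $Z$ errors, with $V^\perp$ in place of $V$, the inverse transpose of $G$ in place of $G$, and the $X$ checks in place of the $Z$ checks.

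The decoder chooses a set $I'$ of at most $f$ columns, together with $X$- and $Z$-error matrices having at most $f$ nonzero rows each, that satisfy both congruences.
The true errors show that a choice exists.
If $E'$ is the chosen $X$-error matrix, the decoder corrects the output by $gE'$.

Let $V'=V+\mathbb F_2^{I\cup I'}$.
For any $y$ orthogonal to $V'$, the vector $v=(E+E')y$ has weight at most $2f\le2\tau D$ and satisfies $Hv=0$.
Equation~(\ref{eq:dist}) gives $g(E+E')y=0$, and hence $g(E+E')\in V'$.
Since $X$ operators in $V$ stabilize $\ket\psi$, the remaining $X$ error is equivalent to one supported on $I\cup I'$.
The same argument places the remaining $Z$ error on the same set.
This set has at most $2f$ elements, which proves Lemma~\ref{ancilla}.

\subsection{Lower Bound on Pairs and Memory}

We prove Theorem~\ref{lower} by comparing $\rho_\epsilon$ with a separable state from both sides, a method used for probabilistic distillation in Ref.~\cite{regula}.
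The state $\sigma=\rho_{1/2}$ is separable, and comparing eigenvalues in the Bell basis gives
\begin{equation}
2\epsilon\,\sigma\le\rho_\epsilon\le2\sigma .
\label{eq:sandwich}
\end{equation}
Let $n=\lfloor2\bar n\rfloor$.
Fix the initial state of the modules, and let $\mathcal E$ be the completely positive map from $n$ link pairs to the outputs, summed over the branches that request at most $n$ pairs.
Markov's inequality gives $\mathrm{Tr}\,\mathcal E(\rho_\epsilon^{\otimes n})\ge1/2$.
The upper bound in Eq.~(\ref{eq:sandwich}) then gives $\mathrm{Tr}\,\mathcal E(\sigma^{\otimes n})\ge2^{-n-1}$.

With separable link pairs, the output has Schmidt number at most $2^M$, because no LOCC branch increases it.
After normalization, its overlap with $\Phi^{\otimes(M+1)}$ is therefore at most $1/2$ \cite{schmidt}.
Let $P$ project onto the complement of $\Phi^{\otimes(M+1)}$.
The lower bound in Eq.~(\ref{eq:sandwich}) gives
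\begin{equation}
\mathrm{Tr}\,P\,\mathcal E(\rho_\epsilon^{\otimes n})\ge(2\epsilon)^n\,2^{-n-2}\ge\tfrac14\epsilon^{2\bar n}.
\end{equation}
By a union bound over the outputs, the left side is at most $(M+1)\delta$.
This is Eq.~(\ref{eq:lower}).

\end{document}
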